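\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The dynamical correlation length of the Kob-Andersen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that trapping times in the three-dimensional Kob-Andersen model are
correlated over a length $\exp\exp[(\lambda+o(1))/(1-\rho)]$, where $\rho$ is
the density and $\lambda\simeq0.4039$ is the constant of three-neighbour
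bootstrap percolation. Their four-point function, maximized over time, decays
no faster than a power below this scale and exponentially above it. We also
prove that the trapping time has an exponential tail at every density, so that
stretched-exponential behaviour is transient. The time constant of this tail,
and the time at which the frozen particles stop percolating, follow the same
law as the length.
\end{abstract}

In a kinetically constrained lattice gas the equilibrium state has no
correlations, and any length that grows with the density must come from the
dynamics. Marinari and Pitard \cite{MP} looked for such lengths in simulations
of the Kob-Andersen (KA) model \cite{KA} at densities $\rho\le0.86$. They
examined trapping times, four-point functions and clusters of frozen
particles. They fitted the resulting lengths by $\exp\exp(C/(1-\rho))$, with
$C$ between $0.12$ and $0.16$, and the tail of the trapping time by a stretched
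exponential. Here we obtain the true asymptotic laws for the field of trapping
times.

We study the same model, on $\Z^3$. A site is occupied ($\eta_x=1$) or vacant
($\eta_x=0$). Each edge $e$ carries a Poisson clock of rate one. When it rings,
the two occupation numbers are exchanged if each endpoint has at least two
vacant neighbours besides the other endpoint. We write $c_e$ for the indicator
of this constraint. The process starts from the reversible Bernoulli measure
$\mu$ of density $\rho=1-q$. Its Dirichlet form is
$\cD(f)=\frac12\sum_e\mu(c_e(\nabla_ef)^2)$, where $\nabla_ef$ is the change of
$f$ under the exchange. The trapping time $\tau_x$ is the first time at which
$x$ is vacant, and we set
\[
F(t)=\PP(\tau_0>t),\qquad G(x,t)=\PP(\tau_0>t,\ \tau_x>t)-F(t)^2 .
\]
The function $G$ is the four-point function of the persistence field, a usual
measure of heterogeneity in constrained models \cite{WBG}.

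Toninelli, Biroli and Fisher proved that the model is ergodic at every density
and that finite-size effects extend to a length $\exp\exp(\Theta(1/q))$
\cite{TBF}; see also \cite{CMRT2}. Upper and lower bounds of this
double-exponential form, with unmatched constants, were later proved for the
relaxation time of a box \cite{MST} and for the self-diffusion coefficient
\cite{ES}. For non-conservative constrained models, exponential decay of $F$
follows from a positive spectral gap \cite{CMRT1}, and a sharp constant is
known for the two-spin facilitated model \cite{HMT}. The KA model has no gap.
To our knowledge, neither the growth of its dynamical correlation length nor
the exponential decay of $F$ has been proved.

We say that a quantity $X(\rho)$ obeys the \emph{sharp law} if
\begin{equation}\label{law}
\lim_{q\to0}\,q\log\log X=\lambda,\qquad
\lambda=\int_0^\infty\omega(z)\,dz\simeq0.4039 .
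\end{equation}
Here $e^{-\omega(z)}$ is the positive root of
$y^2=(1-e^{-2z})y+e^{-2z}(1-e^{-z})$, so that $\lambda$ is the bootstrap
percolation constant of Balogh, Bollob\'as and Morris \cite{BBM}. We first
prove that $F$ has an exponential tail. We then prove our main result, the
sharp law for the correlation length of $G$. Finally we locate the percolation
transition of the frozen particles.

Distances are taken in the maximum norm, and ``connected'' and ``adjacent''
refer to nearest neighbours. Constants $c,C$ are positive and absolute unless
stated otherwise. The dynamics \emph{confined} to a set $D$ is obtained by
filling $D^c$ with particles and keeping only the clocks inside $D$. We use the
standard finite speed of propagation, which follows by counting chains of
successive rings:
\begin{quote}
(FS) There is a constant $v\ge1$ such that for $r\ge v(1+t)$ the following
holds, on an event of probability at least $1-e^{-r}$ that depends only on the
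clocks in $x+[-r,r]^3$. The history of $x$ up to time $t$ is the same in the
dynamics confined to any $D\supset x+[-r,r]^3$, including $D=\Z^3$.
\end{quote}

\section*{Tail of the trapping times}

\begin{theorem}\label{th1}
For every $\rho\in(0,1)$ there is $T=T(\rho)\in[1/6,\infty)$ such that
\[
F(t)\le e^{-t/T}\ \text{ for all }t,\qquad
\lim_{t\to\infty}t^{-1}\log F(t)=-1/T .
\]
The time $T$ obeys the sharp law.
\end{theorem}

The lower bound on $T$ as $q\to0$ is proved in the next section. The rest
follows from an inequality of Hardy type: for all local functions $f$,
\begin{equation}\label{hardy}
\mu(f^2)\le K\bigl[\cD(f)+\mu\bigl((1-\eta_0)f^2\bigr)\bigr],
\qquad K(\rho)<\infty,\quad\limsup_{q\to0}q\log\log K\le\lambda .
\end{equation}
Indeed, local functions are a core for the generator, so \eqref{hardy} and the
Feynman-Kac formula give
$F(t)\le\EE\exp(-\int_0^t(1-\eta_0(u))\,du)\le e^{-t/K}$. By reversibility,
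$F(t+t')$ is the $\mu$-average of $\PP_\eta(\tau_0>t)\PP_\eta(\tau_0>t')$, so
$\log F$ is convex by the Cauchy-Schwarz inequality. Hence
$t^{-1}\log(F(t)/\rho)$ increases to a limit $-1/T$, with $T\le K$. Since
$F(t)\ge\rho e^{-6t}$, we have $T\ge1/6$.

To prove \eqref{hardy} we bring a droplet of vacancies from infinity to the
origin. Transport of droplets through good blocks goes back to
\cite{TBF,MST}. The new difficulty is that $f$ may be supported on
configurations where the origin lies in an arbitrarily large cage, and the cost
of opening the cage must not depend on its size.

Let $h$ be a large integer, chosen at the end, and put
\[
k=\lceil(\log h)^3\rceil,\quad w=5k,\quad\ell=5h,\quad L=40\ell,\quad N=4\ell w^2 .
\]
A \emph{segment} is a run of consecutive sites parallel to an axis. It is
\emph{mixed} if it contains both a particle and a vacancy.

\paragraph{Moving particles through an emptied set.}
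Let $\eta\setminus E$ be $\eta$ with the sites of $E$ emptied. A finite
connected set $E$ is \emph{fluid} if each of its sites has at least three
vacant neighbours in $\eta\setminus E$. Its \emph{charge} is the number of
particles of $\eta$ in $E$. We write $E\to E'$ if $E'$ is obtained from $E$ by
adding one site at a time, all the sets along the way being fluid. The union of
two intersecting fluid sets is fluid.

\begin{lemma}\label{exchange}
Suppose $E\to E_1$ and $E\to E_2$, where $E_1$ and $E_2$ both have charge $n$.
Then $\eta\setminus E_1$ and $\eta\setminus E_2$ are joined by legal exchanges,
through configurations that differ from $\eta$ in at most $n+2$ sites, all in
$E_1\cup E_2$.
\end{lemma}

\begin{proof}
Let the two growths add $n_1$ and $n_2$ sites. Let $E_{ij}$ be the fluid set
made of $E$, the first $i$ sites of the first growth and the first $j$ sites of
the second. Start at $(i,j)=(n_1,0)$. Increase $j$ if the charge is $n$ and
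$j<n_2$, and otherwise decrease $i$. Since $E_{0j}\subset E_2\subset E_{in_2}$,
the charge stays in $\{n,n+1\}$ and the procedure ends at $(0,n_2)$.

The configuration $\eta\setminus E_{ij}$ changes only when the charge does.
Consider a stretch of charge $n+1$, and let $E'$ be its last set. The
configurations just before and just after the stretch both consist of
$\eta\setminus E'$ and a single particle in $E'$. A single particle can cross
any edge of $E'$, because both endpoints have two other vacant neighbours.
Since $E'$ is connected, the two configurations are joined as claimed.
\end{proof}

\paragraph{Keys.}
Let $S$ be a lattice square of side $w$ with unit normal $\nu$. We call $S$ a
\emph{$\nu$-key} if, once $S-\nu$ has been emptied, the sites of $S$ can be
emptied in turn, each having at its turn three vacant neighbours in
$(S-\nu)\cup S\cup(S+\nu)$. This depends only on $S\cup(S+\nu)$. Put
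$m=\lceil q^{-1/3}\rceil\ge2$. For $w>m$, the probability $\kappa$ of being a
key satisfies
\begin{equation}\label{key}
\kappa\ge q^{m^2+2}\exp\bigl(-2(1+1/m)\lambda/q\bigr).
\end{equation}

The argument is that of \cite[Lemma 8]{BBM}. Identify $S$ with $[1,w]^2$.
Require $[1,m]^2$, $(w,1)$ and $(1,w)$ to be vacant. For $j\ge1$ and
$jm<i\le(j+1)m$ with $i<w$, require a vacancy in $\{i\}\times[1,jm]$, or in its
translate by $(1,0)$, or in its translate by $\nu$. Require the same with the
two coordinates exchanged. Then the emptied square $[1,jm]^2$ grows to the next
one, first column by column and then row by row. In each new line the required
vacancy allows one site to be emptied, and the others follow along the line. By
\cite[Lemma 6]{BBM}, the column conditions for a given $j$ have probability at
least $e^{-(m+1)\omega(jmq)}$. The function $\omega$ is decreasing
\cite[Proposition 3]{BBM}, so $\sum_j\omega(jmq)\le\lambda/(mq)$, and Harris'
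inequality gives \eqref{key}.

\paragraph{The droplet.}
For boxes $Q\subset\Lambda$, with the sides of $Q$ at least $w$, let
$J(Q,\Lambda)$ be the union of the three beams obtained by extending $Q$ across
$\Lambda$ along each axis. This shape is taken from bootstrap percolation
\cite{Hol,BBM}. It is fluid, since every site of a beam has three neighbours in
the beam. If all segments of length $w$ in $\Lambda$ are mixed, then
\begin{equation}\label{grow}
J(Q,\Lambda)\to J(Q',\Lambda)\quad\text{for }Q\subset Q'\subset\Lambda,
\qquad\text{and in particular }J(Q,\Lambda)\to\Lambda .
\end{equation}
To see this, enlarge $Q$ by one layer. Two of the beams must each gain a layer.
Each of these layers rests on its beam and already contains a cross-section of
the third beam. It can therefore be emptied line by line, starting each line
next to one of its vacancies.

Let $\Lambda_z=z+[0,\ell)^3$. We call the site $z$ \emph{clear} if
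\begin{itemize}
\item every segment of length $w$ in $\Lambda_z$ is mixed, without counting the
site $z$;
\item each of the six outermost layers of $\Lambda_z$ contains, away from its
rim, a key for the outward normal.
\end{itemize}
For clear $z$, fix a growth $J(z+[0,w)^3,\Lambda_z)\to\Lambda_z$ chosen
independently of $\eta_z$. The initial charge is at most $N$, and the final one
is at least $\ell^2>N+1$. For $n\in\{N,N+1\}$, let $\eta^{z,n}$ be the
configuration $\eta\setminus E$ when the growing set $E$ has charge $n$. It is
vacant at $z$, and
\begin{equation}\label{flip}
\eta^{z,N+1}=(\eta\setminus\{z\})^{z,N}\qquad\text{if }\eta_z=1 .
\end{equation}
Let $\cC_z(\eta)$ be the set of configurations that differ from $\eta$ in at
most $N+3$ sites, all in $z+[0,\ell]^3$. It has at most $M=(2\ell)^{3(N+3)}$
elements.

\begin{lemma}\label{step}
If $z$ and $z'=z+e_i$ are clear, then $\eta^{z,n}$ and $\eta^{z',n}$ are joined
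by legal exchanges within $\cC_z(\eta)$.
\end{lemma}

\begin{proof}
Put $\Lambda'=\Lambda_z\cup\Lambda_{z'}$. Consider the sets $J=J(Q,\Lambda)$
with at most $N$ sites, where $\Lambda\in\{\Lambda_z,\Lambda_{z'},\Lambda'\}$.
To each, attach the family of sets $E\subset\Lambda'$ of charge $n$ with
$J\to E$. This family is nonempty by \eqref{grow}, and its configurations
$\eta\setminus E$ are joined to each other by Lemma \ref{exchange}. If
$J\to J'$, the family of $J'$ is contained in that of $J$. So it is enough to
link the two starting sets by arrows, used in either direction.

By \eqref{grow}, a cube $Q$ of side $w$ can be shifted by one step inside
$\Lambda$, by way of the union of its two positions. Move $Q$ in $\Lambda_z$
until its beam along $e_i$ ends against the key in the layer
$\Lambda'\setminus\Lambda_z$. Then $J(Q,\Lambda_z)\to J(Q,\Lambda')$. The key in
$\Lambda'\setminus\Lambda_{z'}$ links $\Lambda_{z'}$ to $\Lambda'$ in the same
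way. All the sets used have at most $3(\ell+1)(w+1)w\le N$ sites.
\end{proof}

Fix a local function $f$ and put
\[
\Phi(\eta)=3M\sum_z\sum_{\zeta\in\cC_z(\eta)}\ \sum_{e\subset z+[0,\ell]^3}
c_e(\zeta)\bigl(\nabla_ef(\zeta)\bigr)^2 .
\]
The path in Lemma \ref{step} may be taken without repetitions, so it has at
most $M$ steps. Changing one site changes the weight under $\mu$ by a factor at
most $1/(\rho q)$. Therefore
\begin{equation}\label{energy}
\sum_{\{z,z'\}\text{ adjacent, clear}}\bigl(f(\eta^{z,n})-f(\eta^{z',n})\bigr)^2\le\Phi(\eta),
\qquad
\mu(\Phi)\le C\ell^3M^2(\rho q)^{-N-3}\,\cD(f).
\end{equation}

\paragraph{Tiles.}
Let $\phi_i(x)=x_i+x_1+x_2+x_3$ and $\one=(1,1,1)$. Inequalities between
vectors are read coordinatewise. Whether $z$ is clear depends only on sites $y$
with
\begin{equation}\label{cone}
y\ne z,\qquad|y-z|\le\ell,\qquad\phi(y)\ge\phi(z).
\end{equation}
For the sites just outside $\Lambda_z$, the last inequality holds because keys
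avoid the rim.

Partition $\Z^3$ into the congruent tiles $B_u=\{x:\phi(x)\in Lu+[0,L)^3\}$,
$u\in\Z^3$. Their centres $o_u=\phi^{-1}(L(u+\one/2))$ are lattice sites,
because $8$ divides $L$. A tile is \emph{good} if all its segments of length
$k$ are mixed and every box of dimensions $h,h,2$ inside it contains, for both
normals $\nu$, a $\nu$-key $S$ together with $S+\nu$. Otherwise it is
\emph{bad}. Tiles are bad independently, with probability
\begin{equation}\label{delta}
\delta\le3L^3(\rho^k+q^k)+6L^3(1-\kappa)^{\lfloor h/w\rfloor^2}.
\end{equation}

If the sites \eqref{cone} lie in good tiles, then $z$ is clear. Indeed, a
segment of length $w$ in $\Lambda_z$ contains four disjoint segments of length
$k$ that avoid $z$. A face without its rim, together with the adjacent outer
layer, contains four boxes of dimensions $h,h,2$, placed at steps of $h+1$
along its increasing diagonal. In both cases the four pieces have disjoint
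ranges of $\phi_i$, all within an interval shorter than $L$. For each $i$, at
most one piece is thus cut by a tile boundary of type $i$. One of the four
pieces lies in a single tile, which is good.

We draw two consequences, using lattice paths that follow a straight segment
within distance one.
\begin{itemize}
\item[(P1)] If $u,u'$ are adjacent and both tiles are good, then $o_u$ and
$o_{u'}$ are joined in $B_u\cup B_{u'}$ by a clear path of length at most $CL$.
\item[(P2)] If the eight tiles $u+\{0,1\}^3$ are good and $x\in B_u$, then $x$
is joined to $o_{u+\one}$ by a clear path of length at most $CL$. The path
stays clear under any change at $x$ and at the sites $y$ with
$\phi(y)\not\ge\phi(x)$.
\end{itemize}
For (P2), take three positive steps from $x$ to $x+\one$ and then follow the
segment to $o_{u+\one}$. The sites $z$ of this path satisfy
$\phi(x)\le\phi(z)\le Lu+(3L/2+4)\one$, and \eqref{cone} gives the claim.

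\paragraph{Bringing the droplet from infinity.}
From now on tile indices lie in $\N^3$, where $\N=\{0,1,\dots\}$. Let $b$ be a
large absolute integer. A \emph{$j$-box} is a set of indices
$b^jy+[0,b^j)^3$ with $y\in\N^3$. A $0$-box is bad if its tile is bad. A
$(j+1)$-box is bad if it contains at least two bad $j$-boxes, and good
otherwise. We call $u$ \emph{free} if
\begin{itemize}
\item the seven tiles of $u+\{0,1\}^3$ other than $u$ are good;
\item for all $j\ge0$ and $1\le i\le b$, the $j$-box containing
$u+\one+ib^je_1$ is good.
\end{itemize}
This does not depend on the configuration in $B_u$.

\begin{lemma}\label{transient}
Suppose that $u$ is free and that $x$ is joined to $o_{u+\one}$ by a clear path
of length at most $CL$. Then, for $n\in\{N,N+1\}$,
\[
|f(\eta^{x,n})-f(\eta)|\le\Psi(\eta):=C'\sqrt{L\Phi(\eta)} .
\]
\end{lemma}

\begin{proof}
On a good tile $u'$, set $\gamma(u')=f(\eta^{o_{u'},n})$. On a good
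$(j+1)$-box, let $\gamma$ be the mean of its values on the good $j$-boxes
inside. Let $\cE_j$ be the sum of the squared differences of $\gamma$ over
adjacent good $j$-boxes. By (P1) and \eqref{energy}, $\cE_0\le CL\Phi$.

Two adjacent good $(j+1)$-boxes form a $2b\times b\times b$ array of $j$-boxes
with at most two bad members. Give each bad member the value of a good
neighbour. A three-dimensional grid with all sides at least two stays connected
when two sites are removed. Bad members can therefore be bypassed by detours of
bounded length, and this extension multiplies the energy of the array by a
bounded factor. The Poincar\'e constant of the array is $O(b^2)$ and each mean
involves at least $b^3-1$ members. The squared difference of the two means is
thus at most $C/b$ times the energy of the array. Summing over arrays gives
$\cE_{j+1}\le(C/b)\cE_j\le\cE_j/4$, which fixes $b$.

Let $A_j$ be the $j$-box containing $u+\one+b^je_1$. Since $u$ is free, $A_j$
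is joined to every good $j$-box in $A_{j+1}$ by a path of good $j$-boxes of
bounded length. So $|\gamma(A_j)-\gamma(A_{j+1})|\le C2^{-j}\sqrt{\cE_0}$. For
large $j$ the box $A_j$ is far from the support of $f$, and
$\gamma(A_j)=f(\eta)$. Sum over $j$, and use \eqref{energy} along the clear
path from $x$ to $o_{u+\one}$ and on to $o_{u+\one+e_1}$.
\end{proof}

Write $o=o_{\one}$. If $0$ is free, the lemma gives
\begin{equation}\label{root}
|f(\eta)|\le|f(\eta^{o,N})|+\Psi(\eta).
\end{equation}
A free tile $u$ can also be repaired. Let $\sigma$ be a good configuration of
$B_u$. List the sites $x_1,x_2,\dots$ of $B_u$ by decreasing sum of
coordinates. Let $\eta^{u}_{j}$ be $\eta$ with its values at $x_1,\dots,x_j$
replaced by those of $\sigma$, and let $\eta^u_*$ be the final configuration.
Both $\eta^u_{j-1}$ and $\eta^u_j$ agree with $\eta^u_*$ at all $y\ne x_j$ with
$\phi(y)\ge\phi(x_j)$. By (P2), Lemma \ref{transient} applies to both with
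$x=x_j$. Together with \eqref{flip} it gives
$|f(\eta^u_{j-1})-f(\eta^u_j)|\le\Psi(\eta^u_{j-1})+\Psi(\eta^u_j)$. Hence
\begin{equation}\label{repair}
|f(\eta)|\le|f(\eta^u_*)|+2\sum_{j=0}^{|B_u|}\Psi(\eta^u_j).
\end{equation}

\paragraph{Choosing the tile to repair.}
We choose $u$ at random, in such a way that one repair is a strict contraction
in $L^2(\mu)$. Write $u\prec u'$ if, for the largest $j$ with
$\lfloor u/b^j\rfloor\ne\lfloor u'/b^j\rfloor$, the first of these vectors is
lexicographically smaller. This total order extends the coordinatewise order,
and every $j$-box is an interval for it.

A \emph{chain} is a sequence $0=u_0\prec u_1\prec\dots\prec u_r$, $r\ge0$, in
which $u_1,\dots,u_r$ are bad. Its weight is $\prod_ia(u_i-u_{i-1})$, where
$a(y)=3b^{16}|y|^{-4}$. Put $A=\sum_{y\ne0}a(y)<\infty$, and assume
\begin{equation}\label{small}
\delta\le1/(16A).
\end{equation}
Let $Z_u$ be the total weight of the chains ending at $u$, and let
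$Z=\sum_uZ_u\ge1$. Then $\mu(Z)\le\sum_r(A\delta)^r<\infty$.

We claim that the chains with a free endpoint carry at least half of $Z$. If
$u$ is not free, some bad $j$-box lies entirely after $u$ and within distance
$b^{j+2}$ of it. By induction on $j$, this box contains $r=2^j$ bad tiles
$u_1\prec\dots\prec u_r$ whose consecutive distances consist of $2^{j-i}$ terms
bounded by $b^i$, for each $1\le i\le j$. The product of these distances and of
$|u_1-u|$ is at most $b^{2r}b^{j+2}\le b^{4r}$. Appending $u_1,\dots,u_r$ to a
chain ending at $u$ therefore multiplies its weight by at least $3^r$. For each
$r$, a given chain arises in this way from at most one shorter chain. The
chains with a non-free endpoint thus weigh at most $Z\sum_{r\ge1}3^{-r}=Z/2$.

Let $\pi_u$ be proportional to $Z_u1_{\{u\text{ free}\}}$, with
$\sum_u\pi_u=1$. For $u\ne0$, let $Z^{(u)}\ge Z$ be the value of $Z$ when $u$
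is declared bad, and put
\[
\bar\pi_u=\frac2{Z^{(u)}}\sum_{u'\prec u}Z_{u'}\,a(u-u') .
\]
Then $\bar\pi_u$ does not depend on the configuration in $B_u$. Moreover
$\pi_u\le\bar\pi_u1_{\{u\text{ bad}\}}$ and $\sum_{u\ne0}\bar\pi_u\le2A$.

Draw $\sigma$ from $\mu$ conditioned on the tile being good, and let
$\|\cdot\|$ be the norm of $L^2(\mu)$. By Jensen's inequality, and then by
integrating over $B_u$,
\begin{align*}
\Bigl\|\sum_{u\ne0}\pi_u\,\EE_\sigma|f(\eta^u_*)|\Bigr\|^2
&\le\sum_{u\ne0}\mu\bigl(\bar\pi_u1_{\{u\text{ bad}\}}\EE_\sigma f(\eta^u_*)^2\bigr)
\le\frac{\delta}{1-\delta}\sum_{u\ne0}\mu(\bar\pi_uf^2)\le\frac14\|f\|^2,\\
\Bigl\|\sum_{u\ne0}\pi_u\,\EE_\sigma\Psi(\eta^u_j)\Bigr\|^2
&\le\frac1{1-\delta}\sum_{u\ne0}\mu(\bar\pi_u\Psi^2)\le4A\|\Psi\|^2 .
\end{align*}
Average \eqref{root} and \eqref{repair} with the weights $\pi_u$ and take
norms. Since $\eta^{o,N}$ belongs to $\cC_o(\eta)$ and is vacant at $o$, we get
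\[
\|f\|\le\tfrac12\|f\|+CL^3\|\Psi\|
+\bigl[M(\rho q)^{-N-3}\mu\bigl((1-\eta_o)f^2\bigr)\bigr]^{1/2}.
\]
By \eqref{energy} and translation invariance, this is the inequality in
\eqref{hardy}, with $\log K\le CN\log(\ell/(\rho q))$.

It remains to satisfy \eqref{small}. At fixed $\rho$, \eqref{key} and
\eqref{delta} show that $\delta\to0$ as $h\to\infty$. As $q\to0$, take
$h=\lceil e^{(\lambda+\varepsilon)/q}\rceil$. Then $qk\ge c/q^2$ and
$\kappa\lfloor h/w\rfloor^2\ge e^{\varepsilon/q}$ for small $q$, so again
$\delta\to0$. With this choice $\log K\le hq^{-C}$ for small $q$. Since
$\varepsilon$ is arbitrary, \eqref{hardy} is proved.

\section*{Four-point correlation functions}

Marinari and Pitard maximized a four-point function over time and fitted the
result by $r^{-\alpha}e^{-r/\xi}$. Accordingly we define
\[
\xi=\inf\bigl\{l>0:\ |G(x,t)|\le e^{-|x|/l}\text{ for all }x,t\bigr\}.
\]
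We also consider the largest second-moment length reached before the median
trapping time $t_{1/2}$, which for $\rho>1/2$ solves $F(t_{1/2})=1/2$:
\[
\xi_2^2=\sup_{t\le t_{1/2}}\frac{\sum_x|x|^2|G(x,t)|}{\sum_x|G(x,t)|}.
\]
Put $\Xi_\varepsilon=\exp\exp((\lambda-\varepsilon)/q)$ and $G^+=\max(G,0)$.

\begin{theorem}\label{th2}
The lengths $\xi$ and $\xi_2$ obey the sharp law. In addition:

(a) For every $\rho\in(0,1)$, $x$ and $t$,
\[
|G(x,t)|\le Ce^{-c|x|/T},\qquad|\Cov(\tau_0,\tau_x)|\le CT^2e^{-c|x|/T}.
\]

(b) For every $\varepsilon\in(0,\lambda)$ there are $q_0$ and $R_0$ with the
following property. If $q\le q_0$ and $R$ is an integer in
$[R_0,\Xi_\varepsilon]$, there is a time $t\le t_{1/2}$ at which
\begin{equation}\label{lower}
\sum_{R<|x|\le8R}G^+(x,t)\ge c/R .
\end{equation}
In particular $G(x,t)\ge cR^{-4}$ for some $x$ with $R<|x|\le8R$.
\end{theorem}

For (a), let $r=\lfloor(|x|-1)/2\rfloor$ and $t'\le t$. If $r\ge v(1+t)$, the
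events $\{\tau_0>t\}$ and $\{\tau_x>t'\}$ have covariance at most $Ce^{-r}$ in
absolute value, by (FS). In all cases the absolute covariance is at most
$F(t)\le e^{-t/T}$. Taking $t'=t$ gives the first bound. Integrating over both
times gives the second.

The idea behind (b) is that a box of side $R$ can relax only by invasion from
outside. We stop the dynamics when the invaded set has density $\theta R^{-2}$,
with $\theta$ small. An invaded site then forces at least $R$ others at
distance of order $R$, while the unconditional mean of their number is only of
order $\theta R$. The work is to show that local rearrangements, which are far
more numerous, cannot cancel this excess.

\paragraph{Pockets.}
The \emph{closure} of a set is obtained by repeatedly adding the sites that
have at least three neighbours in it. The \emph{pockets} of a box are the
connected components of the closure of its initial vacancies. They stay inside
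the box, and each is the closure of the vacancies it contains. The \emph{size}
of a set is the side of the smallest cube containing it.

We use the following result. It is the form in which the lower bound on the
bootstrap threshold is proved in \cite[Section 5]{BBM} and
\cite[Section 9]{BBDM}.
\begin{quote}
(BP) For every $\varepsilon>0$ there is $B\ge1$ such that, if
$q\le(\lambda-\varepsilon)/\log\log n$, the probability that a cube of side $n$
has a pocket of size at least $B\log n$ tends to $0$ as $n\to\infty$.
\end{quote}
Let $p_j$ be the probability that a given cube of side $j$ has a pocket of size
$j$. Apply (BP) with $\varepsilon/2$ and $n=\lfloor e^{j/B}\rfloor$. A cube of
side $n$ contains $\lfloor n/j\rfloor^3$ disjoint cubes of side $j$, so
$(1-p_j)^{\lfloor n/j\rfloor^3}\ge1/2$ for large $j$ in the range below. Hence
\begin{equation}\label{pj}
p_j\le\min\bigl(j^3q,\ C_\varepsilon e^{-c_\varepsilon j}\bigr)
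\qquad\text{for }j\le e^{(\lambda-\varepsilon/2)/q}.
\end{equation}
In particular $j^{15}p_j\to0$ as $q\to0$, uniformly in this range.

Put $\Lambda=[-7R,7R]^3$ and $s=\lceil C'_\varepsilon\log R\rceil$, with
$C'_\varepsilon$ large. For small $q_0$ and large $R_0$, the value $2s$ is in
the range of \eqref{pj} and $R\ge s^{10}$. Let $\cP$ be the union of the
pockets of $\Lambda$. Let $\cG$ be the event that
\begin{itemize}
\item[(G1)] all pockets of $\Lambda$ have size less than $s$;
\item[(G2)] for every connected $\Gamma\subset\Lambda$ with $|\Gamma|\ge s^7$,
the pockets that meet $\Gamma$ or are adjacent to it have at most $|\Gamma|/10$
sites in total.
\end{itemize}

\begin{lemma}\label{pockets}
$\PP(\cG^c)\le R^{-10}$ and $\PP(0\in\cP)\le1/10$.
\end{lemma}

\begin{proof}
Build the closure one site at a time, counting the initial vacancies as
additions too. One addition takes the largest size of a component from $j$ to
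at most $2j+1$. So if (G1) fails, some cube of side $j\in[s,2s]$ with its
lowest corner in $\Lambda$ has a pocket of size $j$ (the argument of
\cite{AL}). By \eqref{pj} this has probability at most $R^{-11}$.

For (G2), fix $k=|\Gamma|$ and $j<s$. Put $r=100j^5$ and $n=\lceil2k/r\rceil$.
Cover $\Gamma$ by a walk of $2k$ sites, and cut the walk into $n$ pieces of at
most $r$ sites. Record the cube of a grid of mesh $r$ in which each piece
starts. There are at most $|\Lambda|27^n$ possible records. Given the record,
the pockets of size $j$ that meet or are adjacent to $\Gamma$ have their lowest
corners in a known set of at most $125r^3n$ sites. Distinct pockets are
generated by disjoint sets of vacancies. By the van den Berg-Kesten inequality,
the probability that some $\Gamma$ has $n$ such pockets is at most
\[
|\Lambda|\,27^n\binom{126r^3n}{n}p_j^{\,n}
\le|\Lambda|\,(Cj^{15}p_j)^n\le|\Lambda|\,e^{-k/(50s^5)} .
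\]
The sum over $j<s$ and $k\ge s^7$ is at most $R^{-11}$. Outside these events,
and under (G1), the pockets in question have at most
$\sum_jj^3k/(50j^5)<k/10$ sites.

Finally, $\PP(0\in\cP)\le R^{-10}+\sum_{j<s}j^3p_j\le1/10$.
\end{proof}

A particle can leave a site only if the site has three vacant neighbours. The
dynamics confined to a subset of $\Lambda$ therefore vacates only sites of
$\cP$. Take $R=\lfloor\Xi_\varepsilon\rfloor$ and $t=R/v-1$. By (FS),
$1-F(t)\le1/10+e^{-R}$, so
\begin{equation}\label{Tlower}
T\ge t_{1/2}\ge\Xi_\varepsilon/(2v).
\end{equation}
This completes the proof of Theorem \ref{th1}. We return to a general $R$.

\paragraph{The invaded set.}
Let $a_x=1_{\{\tau_x\le t\}}$, and let $b_x$ be the same indicator for the
dynamics confined to $x+[-s,s]^3$. The mean $\EE(a_0-b_0)$ is continuous in
$t$. It vanishes at $t=0$ and is at least $1/2-1/10$ at $t_{1/2}$. We fix
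$t\le t_{1/2}$ such that
\begin{equation}\label{choice}
\EE(a_x-b_x)=\theta R^{-2},
\end{equation}
where $\theta$ is a small absolute constant, chosen below. By (FS) we may work
on a torus so large that all expectations change negligibly. Only finitely many
clocks then ring before time $t$.

Let $Y(u)$ consist of $\Lambda^c$ and the sites $x\in\Lambda\setminus\cP$ with
$\tau_x\le u$. A site outside $\cP$ has at most two neighbours in $\cP$, so it
can join $Y$ only when it is adjacent to $Y$. Every site of $Y$ is thus
connected to $\Lambda^c$ within $Y$. As long as a pocket is not adjacent to
$Y$, its outer neighbours remain occupied and it evolves as in the dynamics
confined to itself. Consequently, under (G1) and for $|x|\le6R$,
\begin{equation}\label{ab}
a_x-b_x=1_{\{x\in Y(t)\}}\quad\text{unless $x$ lies in a pocket adjacent to $Y(t)$.}
\end{equation}

Let $d(x)$ be the distance from $x$ to $\{|y|\le R\}$, and put
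$\psi(x)=e^{-d(x)/s^8}1_{\{d(x)\le R\}}$. Define $\psi'$ in the same way from
the shell $\{4R<|y|\le5R\}$. If $\psi(x)\psi'(y)>0$, then $R<|x-y|\le8R$. Since
$R\ge s^{10}$, both functions satisfy
\begin{equation}\label{smooth}
\psi(x)\le2\psi(y)+2e^{-s^2}\qquad\text{for }|x-y|\le8s^7 .
\end{equation}
Define
\[
U=\sum_{x\in Y(t)}\psi(x),\qquad W=\sum_x\psi(x)(a_x-b_x),\qquad
V=\sum_x\psi(x)(b_x-\EE b_x),
\]
and define $U',W',V'$ with $\psi'$. On $\cG$ we have
\begin{equation}\label{geom}
|W-U|\le U/5+R^{-10},\qquad|W'-U'|\le U'/5+R^{-10},\qquad
U>0\ \Rightarrow\ U'\ge R .
\end{equation}
The last statement holds because a path in $Y(t)$ from the support of $\psi$ to
$\Lambda^c$ crosses the shell.

For the first two, note that a component of $Y(t)\cap\Lambda$ that comes within
distance $s$ of $[-6R,6R]^3$ has at least $R-s\ge s^7$ sites. Split it into
connected pieces $\Gamma$ with $s^7\le|\Gamma|\le7s^7$. To do so, repeatedly
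cut from a rooted spanning tree a minimal branch with at least $s^7$ sites, and
attach the remainder to the last piece. By (G2) and \eqref{smooth}, the pockets
adjacent to $\Gamma$ have total $\psi$-weight at most
$\frac15\sum_{y\in\Gamma}(\psi(y)+e^{-s^2})$. Sum over the pieces and use
\eqref{ab}.

\paragraph{Exploring the invaded set.}
We now show that $Y(t)$ can be found by looking only at its own neighbourhood.
Exploration from the boundary is used in a similar way in percolation theory
\cite{SS}. Cut space into cubic \emph{cells} of side $s$. The data of a cell
are its initial occupation numbers and the clocks of the edges leaving its
sites in the positive directions.

Start by revealing the union $D$ of the cells within distance $3s$ of
$\Lambda^c$. Run the dynamics confined to $D$, computing pockets and $Y$ from
the vacancies in $D$. As soon as a site within distance $3s$ of $D^c$ joins
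$Y$, add to $D$ all cells within distance $3s$ of that site and restart. Stop
when a run reaches time $t$. Let $S$ be the final revealed set and $\cF$ the
$\sigma$-field of the revealed data. Given $\cF$, the data outside $S$ have
their original product law.

Under (G1), call a pocket \emph{outer} if it is not contained in $D$. Outer
pockets lie within distance $s$ of $D^c$. Away from them, the pockets computed
in $D$ are the true ones. We claim that, up to and including the end of a run,
the confined and true dynamics have the same $Y$ and agree outside the outer
pockets. Argue by induction on the rings. Before each ring, $Y$ is at distance
more than $3s$ from $D^c$. There are two cases.
\begin{itemize}
\item An endpoint of the ringing edge is in $Y$ or adjacent to it. Then all
sites relevant to the exchange lie in $D$ and outside the outer pockets, so the
outcome is the same in both dynamics.
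\item Otherwise all relevant vacancies lie in $\cP$. A particle can then move
only if both endpoints and these vacancies lie in one pocket. The outcome is
the same if that pocket is not outer, and does not affect the claim if it is.
\end{itemize}
So under (G1), $S$ is the union of the cells within distance $3s$ of $Y(t)$. By
\eqref{ab}, $a_x-b_x$ vanishes at distance more than $s$ from $Y(t)$, and at
smaller distance it is determined by the revealed data. Thus $W$ and $W'$
coincide on $\cG$ with $\cF$-measurable variables bounded by $CR^3$.

\begin{lemma}\label{bias}
On $\cG$, outside an event of probability at most $Ce^{-s^2}$,
\[
|\EE(V\mid\cF)|\le C(U+R)/s,\qquad|\EE(V'\mid\cF)|\le C(U'+R)/s .
\]
\end{lemma}

\begin{proof}
Let $V_i$ be the contribution of cell $i$ to $V$, and let $\psi_i$ be the
maximum of $\psi$ on that cell. Then $V_i$ is centred, $|V_i|\le s^3\psi_i$,
and $V_i$ depends only on the block of $27$ cells around $i$. Split the cells
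into $27$ classes by their index modulo $3$, and fix one class. Its blocks are
disjoint. Let $I$ be the set of its cells whose block meets $S$.

Given $\cF$, the variables $V_i$ of the class are independent, and those with
$i\notin I$ keep their original law. For $\vartheta=\pm s^{-7}$, the
inequalities of Jensen and Hoeffding therefore give
\[
1=\EE\prod_{i}\frac{e^{\vartheta V_i}}{\EE e^{\vartheta V_i}}
=\EE\prod_{i\in I}\frac{e^{\vartheta V_i}}{\EE e^{\vartheta V_i}}
\ge\EE\exp\Bigl(\vartheta\sum_i\EE(V_i\mid\cF)-\frac1{2s^8}\sum_{i\in I}\psi_i\Bigr).
\]
By Markov's inequality,
$|\sum_i\EE(V_i\mid\cF)|\le s^9+(2s)^{-1}\sum_{i\in I}\psi_i$ outside an event
of probability $2e^{-s^2}$. On $\cG$, every cell in $I$ is within distance $6s$
of a site of $Y(t)$, and each such site serves a bounded number of cells. So
\eqref{smooth} gives $\sum_{i\in I}\psi_i\le CU+1$. Sum over the classes and
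use $s^9\le R/s$. The same proof applies to $V'$.
\end{proof}

\paragraph{End of the proof of Theorem \ref{th2}.}
The variables $V$ and $V'$ are centred and independent, so
\[
\Sigma:=\sum_{x,y}\psi(x)\psi'(y)\,G(y-x,t)
=\EE(WW')-\EE W\,\EE W'+\EE(WV')+\EE(W'V).
\]
All these variables are bounded by $CR^3$, so events of probability
$O(R^{-10})$ contribute $O(R^{-4})$. By \eqref{choice}, $\EE W$ and $\EE W'$
lie between $8\theta R$ and $C\theta R$. By \eqref{geom}, $\EE(U1_\cG)$ and
$\EE(U'1_\cG)$ then lie between $6\theta R$ and $C\theta R$, and
\[
H:=\EE(UU'1_\cG)\ge6\theta R^2,\qquad\EE(WW')\ge\tfrac{16}{25}H-O(R^{-4}).
\]
Conditioning on $\cF$ and using Lemma \ref{bias} gives
\[
|\EE(WV')|+|\EE(W'V)|\le\frac Cs\,(H+\theta R^2)+O(R^{-4}).
\]
Hence $\Sigma\ge3\theta R^2-C\theta^2R^2-1\ge\theta R^2$, if we first take
$\theta$ small and then $R_0$ large. On the other hand, $\Sigma$ is at most
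$CR^3$ times the left side of \eqref{lower}. This proves (b).

Now take $R=\lfloor\Xi_\varepsilon\rfloor$. Part (b) gives
$\xi\ge R/(5\log R)$. Part (a) and $|G|\le1/4$ give $\xi\le CT$. At the time
provided by (b), the numerator $\mathcal M$ in the definition of $\xi_2$ is at
least $cR$. The denominator is at most $Cr^3+\mathcal M/r^2$ for every $r\ge1$,
and $r=R^{1/5}$ gives $\xi_2\ge cR^{1/5}$. For every $t\le t_{1/2}$, the
numerator is at most $CT^5$ by (a), and the denominator is at least
$G(0,t)\ge q/2$. By Theorem \ref{th1}, both lengths obey \eqref{law}. \qed

\paragraph{The overlap function.}
The four-point function simulated in \cite{MP} is built from the overlap. Up to
normalization it is $g_4(x,t)=\Cov(\eta_0(0)\eta_0(t),\eta_x(0)\eta_x(t))$. We
have used $G$ because particle conservation prevents $\sup_tg_4$ from having a
finite decay length.

\begin{proposition}
If $1/3<\rho<1$, then $\sum_x\sup_tg_4(x,t)=\infty$.
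\end{proposition}

\begin{proof}
By ergodicity \cite{TBF} and reversibility, $g_4(x,t)$ tends to
$\rho^2(1-\rho^2)1_{\{x=0\}}$ as $t\to\infty$. If the sum were finite, Fatou's
lemma would give $\limsup_t\chi(t)\le\rho^2(1-\rho^2)$, where
$\chi(t)=\sum_xg_4(x,t)$. Put $k(t)=\Cov(\eta_0(0),\eta_0(t))$. The
Cauchy-Schwarz inequality against the particle number, as in \cite{Ber}, gives
\[
\chi(t)\ge\rho q\,\bigl(2\rho+\partial_\rho k(t)\bigr)^2 .
\]
By (FS) the derivative exists and grows at most polynomially in $t$. Since
$4\rho^3q>\rho^2(1-\rho^2)$, it is enough to show that
$\limsup_t\partial_\rho k(t)\ge0$.

The Laplace transform of $k$ is
$\hat k(\alpha)=\sup_f\Cov(\eta_0,f)^2/(\alpha\Var f+\cD(f))$. For
$\rho'=1-q'>\rho$, let $\tilde f$ be the average of $f$ after each particle is
kept with probability $\rho/\rho'$. Removing particles only relaxes the
constraints. By Jensen's inequality, the denominator for $\tilde f$ at density
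$\rho'$ is thus at most that for $f$ at density $\rho$, while the covariance is
multiplied by $q'/q$. So $\hat k/q^2$ is nondecreasing in $\rho$, and
$\alpha\,\partial_\rho\hat k\ge-2\alpha\hat k/q$. The right side tends to $0$
with $\alpha$, because $k(t)\to0$. This gives the required bound on the upper
limit.
\end{proof}

\section*{Clusters of frozen particles}

Call $x$ \emph{frozen} at time $t$ if $\tau_x>t$. Let $t_c$ be the supremum of
the times at which the frozen sites contain an infinite cluster with positive
probability.

\begin{theorem}\label{th3}
The time $t_c$ obeys the sharp law. Moreover, let $t_1=C_1T\log(2+T)$, with
$C_1$ a large absolute constant. For every $\rho\in(0,1)$ and $t\ge t_1$, the
frozen cluster of the origin has at least $n$ sites with probability at most
$\exp(-cn/t_1^3)$.
\end{theorem}

\begin{proof}
Put $r=\lceil v(1+t_1)\rceil$ and cut space into cubes of side $r$. Call a cube
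\emph{melted} if, for each of its sites $x$, the event in (FS) holds and $x$ is
vacated by time $t_1$ in the dynamics confined to $x+[-r,r]^3$. A melted cube
has no frozen site at any time $t\ge t_1$. These events have bounded range of
dependence in units of cubes. Each fails with probability at most
$r^3(2e^{-r}+e^{-t_1/T})$, which is as small as we wish when $C_1$ is large. A
frozen cluster of $n$ sites meets a connected set of at least $n/r^3$ unmelted
cubes. Counting lattice animals bounds its probability by $e^{-n/r^3}$. This
proves the second statement and $t_c\le t_1$.

For the lower bound, take $R=\lfloor\Xi_\varepsilon\rfloor$ and $t=R/v-1$. Work
in the plane $\Z^2\times\{0\}$, where $*$-paths may also take diagonal steps.
Call $y\in R\Z^2\times\{0\}$ \emph{calm} if $\cG$ holds for the box $y+\Lambda$
and the event in (FS), with $r=R$, holds at all sites within distance $2R$ of
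$y$. These events also have bounded range in units of $R$, and each fails with
probability at most $2R^{-10}$.

Within distance $2R$ of a calm point $y$, all non-frozen sites lie in pockets
of $y+\Lambda$. A planar $*$-path of $k\ge R$ such sites would lie in a
connected set of at most $2k$ sites, and (G2) would give $k\le k/5$. So a
non-frozen $*$-circuit around $[-nR,nR]^2$, with $n\ge3$, stays at distance
more than $R$ from every calm point. By the Peierls argument for the non-calm
points, such a circuit exists with probability less than one when $n$ is large.
If there is none, planar duality gives an infinite frozen path. Thus
$t_c\ge\Xi_\varepsilon/(2v)$, and Theorem \ref{th1} completes the proof.
\end{proof}

\section*{Conclusions}

The double-exponential growth of dynamical correlations proposed in \cite{MP}
holds for the field of trapping times. The lengths $\xi$ and $\xi_2$, and the
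times $T$, $t_{1/2}$ and $t_c$, all equal
$\exp\exp[(\lambda+o(1))/(1-\rho)]$ with $\lambda\simeq0.4039$. Two of the
forms fitted in \cite{MP} can hold only over a limited range. The trapping time
has an exponential tail at every density, and the overlap four-point function,
maximized over time, is not summable in space when $\rho>1/3$.

Some questions remain open. For the covariance of the trapping times themselves
we have only an upper bound. The exponent $4$ in Theorem \ref{th2} is probably
not optimal, and the time at which we obtain that bound may be much shorter
than $t_{1/2}$. We have not determined the peak of the dynamical
susceptibility, nor explained the power-law distribution of cluster sizes seen
in \cite{MP}. Finally, the law \eqref{law} is unchanged when a quantity is
raised to a fixed power, so it does not fix a dynamical exponent relating $T$
to $\xi$.

\end{document}
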